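\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Equiareal Simplices and Principal Minors of One Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Euclidean $d$-simplices whose $r$-dimensional faces all have the same volume, for every $d\geq 34$ and every $r$ with $3\leq r\leq d-3$. This problem goes back to Lenz and McMullen. Up to similarity there are exactly two such simplices, the regular one and one with a single longer edge, unless $r=d-3$ and $d$ is odd, when there are exactly three. The proof rests on a structure theorem for positive definite matrices whose principal minors of one given size are equal. We find a small symmetric block in such a matrix by B\'ezout's theorem, and then use cycle-sums to control the rest of the matrix.
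\end{abstract}
\maketitle

\section{Introduction}
A nondegenerate Euclidean $d$-simplex is \emph{$r$-equiareal} if all of its $r$-dimensional faces have the same volume. The equiareal simplex problem asks how far such a simplex can be from regular. For $r=1$ it is regular by definition. For $r=d-1\geq 2$ there are continuous families of examples, beginning with the tetrahedra whose four faces are congruent.

The case $r=2$ was treated by Frankl and Maehara \cite{FM}; in particular, $2$-equiareal simplices of dimension $d\geq5$ are regular. Lenz asked whether, for $3\leq r<d$, the $r$-faces of an $r$-equiareal simplex must be congruent, and Wei{\ss}bach \cite{We} showed that they need not be. McMullen \cite{McM} studied the general question of the extent to which equal $r$-volumes force regularity, with emphasis on $r=d-2$. We know of no earlier classification for any pair $(d,r)$ with $3\leq r\leq d-3$. For related work see \cite{MW} on congruent faces, \cite{EHM} on equiareal facets, and \cite{MR,Ga} on recovering a simplex or its volume from the volumes of its faces.

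Squared face volumes are principal minors of Gram matrices. Huang and Oeding \cite{HO} showed that a symmetric matrix whose principal minors are constant in each of the sizes $1$, $2$ and $3$ is, up to signs, a linear combination of the identity matrix $I$ and the all-ones matrix $J$. In our problem only one size of minor is controlled, and nothing is assumed about the smaller ones.

Section~\ref{sec:minors} relates face volumes to principal minors and cycle-sums, and constructs the non-regular examples. Section~\ref{sec:matrices} describes the matrices with equal principal minors of one size. Section~\ref{sec:simplices} applies this description to simplices. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $3\leq r\leq d-3$, and suppose that $r\geq 17$ or $d-r\geq 18$. (One of these holds whenever $d\geq 34$.) A $d$-simplex is $r$-equiareal if and only if it is similar to one of the following.
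\begin{enumerate}
\item The regular simplex.
\item The simplex $W_{d,r}$ in which one edge has squared length $\frac{r+1}{r-1}$ and all other edges have length $1$.
\item Only when $r=d-3$ and $d$ is odd: the simplex $M_d$ in which $\frac{d+1}{2}$ pairwise disjoint edges have squared length
\[
\tfrac12\Big(d-\sqrt{(d-2)^2-8}\Big)
\]
and all other edges have length $1$.
\end{enumerate}
\end{theorem}

The non-regular examples are elementary and we claim no novelty for them (compare \cite{We,McM}). The content of the theorem is that there are no others.

\begin{cor}\label{cor:two}
Let $d$ and $r$ be as in Theorem~\ref{thm:main}. An $r$-equiareal $d$-simplex that is also $s$-equiareal for some $s\neq r$ with $1\leq s\leq d-2$ is regular.
\end{cor}

Call a matrix \emph{$k$-uniform} if its $k\times k$ principal minors are all equal. \emph{Switching} means conjugating by a diagonal matrix with diagonal entries $\pm1$; it preserves principal minors. The algebraic counterpart of Theorem~\ref{thm:main} is the next result. It also describes the parallelotopes whose $k$-faces have equal volumes.

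\begin{theorem}\label{thm:matrices}
Let $A$ be a real positive definite $k$-uniform $n\times n$ matrix, where $3\leq k\leq n-3$ and $\max(k,n-k)\geq 18$. After switching, one of the following holds.
\begin{enumerate}
\item $A$ is invariant under all permutations of some set of $n-2$ indices.
\item $k=3$, and $A$ is a positive multiple of a matrix with unit diagonal whose off-diagonal entries equal $2\rho^2-\rho$ on the edges of a matching and $\rho$ elsewhere. Here $0<|\rho|<1$ and the matching has at least two edges.
\item $k=n-3$, and $A^{-1}$ has the form described in (2).
\end{enumerate}
\end{theorem}

Conversely, the matrices in (2) and (3) are $k$-uniform. A matrix as in (1) has seven parameters and only four kinds of $k\times k$ principal submatrices, so for it $k$-uniformity amounts to three equations.

\begin{remark}
Among the pairs $(d,r)$ with $3\leq r\leq d-3$, Theorem~\ref{thm:main} omits exactly $210$, all with $d\leq33$. We do not decide these. The restriction $r\leq d-3$ cannot be relaxed, because the number of $(d-2)$-equiareal $d$-simplices is unbounded as $d$ grows (Example~\ref{ex:codim2}).
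\end{remark}

\section{Face volumes, principal minors, and cycle-sums}\label{sec:minors}

\subsection{Principal minors}
For $S\subset[n]=\{1,\dots,n\}$ let $A_S$ be the principal submatrix of $A$ on $S$, and let $D_S(A)=\det A_S$, with $D_\emptyset=1$. We write $\one$ for the all-ones vector. We use Schur complements freely, together with the identities
\begin{equation}\label{eq:basic}
\begin{gathered}
D_S(A)=\det A\cdot D_{[n]\setminus S}(A^{-1}),\\
\det(M+\beta vv^{T})=\det M+\beta\, v^{T}\adj(M)v .
\end{gathered}
\end{equation}
By the first of these, the inverse of an invertible $k$-uniform matrix is $(n-k)$-uniform. The $\ell\times\ell$ matrix $I+\beta J$ has determinant $1+\ell\beta$ and adjugate $(1+\ell\beta)I-\beta J$.

\begin{definition}
A real symmetric matrix $A$ is \emph{admissible} if all of its proper principal submatrices are positive definite. A set $K$ of indices is a \emph{core} of $A$ if $A_K$ can be switched to the form $\lambda I+\beta J$.
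\end{definition}

By \cite[Thm.~1.1(1)]{HO}, the cores are the sets $K$ for which $A_K$ is uniform in every size. The following lemma will be applied to cores several times.

\begin{lemma}\label{lem:slice}
Let $g,p\in\RR^K$, $\theta\in\RR$, and $2\leq \ell\leq |K|-2$. Suppose that
\[
\sum_{i\in T}g_i+\theta\Big(\sum_{i\in T}p_i\Big)^2
\]
is the same for all $\ell$-subsets $T\subset K$. If $\theta=0$, all $g_i$ are equal. If $\theta\neq0$, all but at most one of the $p_i$ are equal.
\end{lemma}
\begin{proof}
For $\theta=0$, exchange one element of $T$. Let $\theta\ne0$, and let $a,b,c,e\in K$ be distinct. Fix $\ell-2$ other elements, and add one of $a,b$ and one of $c,e$. The alternating sum over these four sets gives $(p_a-p_b)(p_c-p_e)=0$. So if $p_a\neq p_b$, all remaining coordinates have a common value $x$. We may assume $p_a\neq x$, and then $(p_a-p_c)(p_b-p_e)=0$ gives $p_b=x$.
\end{proof}

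\subsection{Face volumes}
Let $\Delta$ be a $d$-simplex with vertices $P_1,\dots,P_n$, where $n=d+1$. For nonempty $S\subset[n]$ let $\Delta_S$ be the corresponding face, and put
\[
V_S=\big((|S|-1)!\,\vol\Delta_S\big)^2 .
\]
Let $Q$ be the $n\times n$ Gram matrix of the gradients of the barycentric coordinates of $\Delta$. The following facts are classical; see \cite{Fi}.

\begin{lemma}\label{lem:volumes}
\begin{enumerate}
\item Let $G$ be symmetric, with $|P_a-P_b|^2=G_{aa}+G_{bb}-2G_{ab}$ for $a,b\in S$. Then $V_S=\one^T\adj(G_S)\one$. A symmetric $n\times n$ matrix gives the edge lengths of a $d$-simplex in this way if and only if it is positive definite on $\one^\perp$.
\item The matrix $Q$ is admissible, has kernel $\RR\one$, and determines all edge lengths of $\Delta$. Moreover $V_S=V_{[n]}\,D_{[n]\setminus S}(Q)$. Thus $\Delta$ is $r$-equiareal if and only if $Q$ is $(d-r)$-uniform.
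\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a\in S$ and let $E$ be the Gram matrix of the vectors $P_b-P_a$, $b\neq a$. Then $V_S=D_{S\setminus\{a\}}(E)$. The condition on $G$ says that $E_{bc}=(e_b-e_a)^TG(e_c-e_a)$, which gives the criterion in (1). The formula in (1) follows by subtracting row and column $a$ from the other rows and columns indexed by $S$ in
\[
\one^T\adj(G_S)\one=-\det\begin{pmatrix}0&\one^T\\ \one&G_S\end{pmatrix}.
\]
The gradients sum to zero, and those with index $b\neq a$ form the basis dual to $(P_b-P_a)_{b\neq a}$. Hence $Q_{[n]\setminus\{a\}}=E^{-1}$, and (2) follows from \eqref{eq:basic}.
\end{proof}

We identify a graph $H$ on $[n]$ with its adjacency matrix. The matrix $G=I-\tau H$ prescribes squared length $2(1+\tau)$ on the edges of $H$ and squared length $2$ on all other pairs. For $|S|=k$, Lemma~\ref{lem:volumes}(1) gives the following values, according to the edges that $H$ induces on $S$:
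\begin{equation}\label{eq:table}
\begin{array}{l|l}
\text{induced edges}& V_S\\ \hline
p\text{ disjoint edges}&(1-\tau^2)^p\,\big(k-(k-2p)\tau\big)/(1-\tau)\\
\text{a path with two edges}&k+4\tau-2(k-3)\tau^2\\
\text{a triangle}&(1+\tau)^2\big(k-2(k-3)\tau\big).
\end{array}
\end{equation}
The first entry is a polynomial in $\tau$. It equals $k$ for $p=0$, and $k+2\tau-(k-2)\tau^2$ for $p=1$.

\begin{example}\label{ex:W}
Let $H$ be a single edge, let $\tau\neq0$, and let $k=r+1$ with $3\leq r<d$. The two kinds of $r$-faces have the same volume exactly when $\tau=2/(k-2)$. For this value $G$ is positive definite on $\one^\perp$. Indeed $0<\tau\leq1$, so $G$ is positive semidefinite, and its kernel is contained in $\RR(e_a+e_b)$, where $ab$ is the edge. The resulting simplex is similar to $W_{d,r}$.
\end{example}

\begin{example}\label{ex:M}
Let $n\geq8$ be even and let $H$ be a perfect matching. Then $G$ is positive definite on $\one^\perp$ exactly when $|\tau|<1$. A face with $k=n-3=d-2$ vertices has $k-2p\in\{1,3\}$. So these faces have equal volumes exactly when $(1-\tau^2)(k-\tau)=k-3\tau$, that is, when
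\[
\tau\big(\tau^2-(d-2)\tau+2\big)=0 .
\]
The only nonzero root in $(-1,1)$ is $\tau_d=\frac12\big(d-2-\sqrt{(d-2)^2-8}\big)$. The resulting simplex is similar to $M_d$.
\end{example}

These two examples prove the ``if'' part of Theorem~\ref{thm:main}.

\begin{example}\label{ex:codim2}
Codimension two behaves differently (compare \cite{McM}). Let $H$ be any $2$-regular graph on $n\geq9$ vertices. The matrix $(n-4)I-J+2H$ is positive semidefinite with kernel $\RR\one$, so it is the matrix $Q$ of a simplex. It has constant diagonal and off-diagonal entries $\pm1$, so it is $2$-uniform. Non-isomorphic graphs give non-similar $(d-2)$-equiareal simplices.
\end{example}

\subsection{Cycle-sums}
The cycle-sums of order at most three of a symmetric matrix $N$ are
\[
C_a=N_{aa},\qquad C_{ab}=N_{ab}^2,\qquad C_{abc}=2N_{ab}N_{bc}N_{ac}.
\]
They are related to the principal minors by a triangular change of coordinates \cite{LS}:
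\begin{equation}\label{eq:DC}
\begin{gathered}
D_a=C_a,\qquad D_{ab}=C_aC_b-C_{ab},\\
D_{abc}=C_aC_bC_c-C_aC_{bc}-C_bC_{ac}-C_cC_{ab}+C_{abc}.
\end{gathered}
\end{equation}
In these coordinates the hyperdeterminantal relation of \cite{HS} is the binomial
\begin{equation}\label{eq:hyper}
C_{abc}^2=4\,C_{ab}C_{bc}C_{ac};
\end{equation}
see \cite{SZ,HO}. Cycle-sums were applied to matrices with equal principal minors in \cite{HO}. We need them for a condition on the derivatives of the minors.

\begin{lemma}\label{lem:cycle}
Let $N$ and $U$ be symmetric matrices, and let $\partial$ be the derivative at $N$ in the direction $U$. Suppose that $\kappa\neq0$ and that $\partial D_S=\kappa D_S$ whenever $1\leq|S|\leq3$. Then for distinct $a,b,c$,
\begin{gather}
\partial C_a=\kappa C_a,\qquad \partial C_{ab}=\kappa(C_{ab}+C_aC_b),\label{eq:C12}\\
\partial C_{abc}=\kappa\big(C_{abc}+C_aC_{bc}+C_bC_{ac}+C_cC_{ab}+C_aC_bC_c\big),\label{eq:C3}
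\end{gather}
and
\begin{equation}\label{eq:factor}
(N_{ab}N_{ac}-N_{aa}N_{bc})(N_{ab}N_{bc}-N_{bb}N_{ac})(N_{ac}N_{bc}-N_{cc}N_{ab})=0.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating the three equations \eqref{eq:DC} in turn gives \eqref{eq:C12} and \eqref{eq:C3}. Put $x=N_{bc}$, $y=N_{ac}$, $z=N_{ab}$. Differentiate \eqref{eq:hyper}, substitute \eqref{eq:C12} and \eqref{eq:C3}, and divide by $4\kappa$. The result is
\begin{multline*}
x^2y^2z^2-xyz\,(C_ax^2+C_by^2+C_cz^2)\\
+C_aC_bx^2y^2+C_aC_cx^2z^2+C_bC_cy^2z^2-C_aC_bC_c\,xyz=0 .
\end{multline*}
The left side is $(yz-C_ax)(xz-C_by)(xy-C_cz)$.
\end{proof}

\section{Matrices with equal principal minors of one size}\label{sec:matrices}
We first show that a small core determines the shape of a uniform matrix. We then show that a core must exist.

\subsection{Two systems of equations}
A core with matrix $I+\beta J$ imposes equations on the remaining entries. Lemma~\ref{lem:nonzero} treats the system that arises for $\beta\neq0$, and Lemma~\ref{lem:zero} the one for $\beta=0$. Both proofs use that the entries are real.

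\begin{lemma}\label{lem:nonzero}
Let $\kappa\in\RR$ satisfy $\kappa(\kappa-2)>0$. Let $v\in\RR^m$, where $m\geq3$, let $N$ be a real symmetric $m\times m$ matrix, and put $M=I-N$. Suppose that
\begin{equation}\label{eq:system}
(\kappa-|R|)\det M_R+v_R^T\adj(M_R)\,v_R=\kappa
\end{equation}
whenever $1\leq|R|\leq3$. Then $v_a=\pm1$ for every $a$ with $N_{aa}=0$, and one of the following holds.
\begin{enumerate}
\item[(i)] $N$ vanishes outside a principal $2\times2$ block.
\item[(ii)] $N$ has zero diagonal, the pairs $ab$ with $N_{ab}\neq0$ form a matching with at least two edges, and $N_{ab}=2v_av_b/(\kappa-2)$ on these edges.
\end{enumerate}
If \eqref{eq:system} also holds for $|R|=4$, then (i) holds.
\end{lemma}
\begin{proof}
Differentiate at $N$ in the direction $U=vv^T-M$. By \eqref{eq:system},
\[
\partial\det M_R=|R|\det M_R-v_R^T\adj(M_R)v_R=\kappa(\det M_R-1),
\]
and this is also true for $R=\emptyset$. Since $D_S(N)=\sum_{R\subset S}(-1)^{|R|}\det M_R$, we get
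\begin{equation}\label{eq:eigen}
\partial D_S(N)=\kappa D_S(N)
\end{equation}
for $1\leq|S|\leq3$. This extends to $|S|=4$ if \eqref{eq:system} does. So Lemma~\ref{lem:cycle} applies.

Put $\mu_a=N_{aa}$, $\alpha=(\kappa-2)/2$ and $\alpha'=\kappa/2$, so that $\alpha\alpha'>0$. Equations \eqref{eq:C12} become
\begin{align}
v_a^2-1&=(\alpha+\alpha')\mu_a,\label{eq:one}\\
v_av_bN_{ab}&=\alpha N_{ab}^2+\alpha'\mu_a\mu_b.\label{eq:pair}
\end{align}
In particular $\mu_a=0$ implies $v_a=\pm1$. Let $\Gamma$ be the graph of the pairs $ab$ with $N_{ab}\neq0$. We claim that $\Gamma$ is a matching. If it is not, then some three indices, say $1,2,3$, induce a path or a triangle.

\smallskip
\emph{Paths.} Let $z=N_{12}\neq0$, $x=N_{23}\neq0$ and $N_{13}=0$. By \eqref{eq:pair} we have $\mu_1\mu_3=0$, and by symmetry we may take $\mu_3=0$. Then $v_3^2=1$, and \eqref{eq:pair} gives $v_2=\alpha xv_3\neq0$. Equation \eqref{eq:C3} reads $2v_1v_3zx=\kappa\mu_1x^2$, so
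\begin{equation}\label{eq:path}
\alpha v_1z=\alpha'\mu_1v_2 .
\end{equation}
By \eqref{eq:one}, $v_1$ and $\mu_1$ are not both zero, so by \eqref{eq:path} neither is zero. Multiply \eqref{eq:pair} for the pair $12$ by $\alpha v_1^2/(\alpha'\mu_1)$ and use \eqref{eq:path}. This gives
\[
v_1^2v_2^2=\alpha'\mu_1v_2^2+\alpha\mu_2v_1^2 .
\]
Multiplying by $\alpha+\alpha'$ and using \eqref{eq:one}, we obtain $\alpha'v_2^2+\alpha v_1^2=0$. This is impossible, since $\alpha\alpha'>0$ and $v_2\neq0$.

\smallskip
\emph{Triangles.} Let $N_{12}N_{23}N_{13}\neq0$. By \eqref{eq:factor} we may label the three indices so that $\mu N_{13}=zx$, where $\mu=\mu_2$, $z=N_{12}$ and $x=N_{23}$. Then $\mu\neq0$. Put $z'=\mu_1\mu/z$ and $x'=\mu\mu_3/x$. By \eqref{eq:one} and \eqref{eq:pair}, the symmetric matrix $B=(vv^T-I)_{\{1,2,3\}}$ has entries
\begin{align*}
B_{11}&=(\alpha+\alpha')zz'/\mu,& B_{22}&=(\alpha+\alpha')\mu,& B_{33}&=(\alpha+\alpha')xx'/\mu,\\
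B_{12}&=\alpha z+\alpha'z',& B_{23}&=\alpha x+\alpha'x',& B_{13}&=(\alpha zx+\alpha'z'x')/\mu .
\end{align*}
Let
\[
w=\big(\mu(x-x'),\ z'x'-zx,\ \mu(z-z')\big)^T,\qquad s=v_1w_1+v_2w_2+v_3w_3 .
\]
Expanding shows that the first and third coordinates of $Bw$ vanish. This says that $w_1=sv_1$ and $w_3=sv_3$. Therefore
\[
v_1v_3=B_{12}B_{23}-B_{22}B_{13}=-\alpha\alpha'(z-z')(x-x')=-\frac{\alpha\alpha's^2}{\mu^2}\,v_1v_3 .
\]
Since $\alpha\alpha'>0$, we get $v_1v_3=0$. By symmetry we may take $v_1=0$. Then $w_1=0$, so $x=x'$ and $B_{23}^2=B_{22}B_{33}$. This means that $v_2^2+v_3^2=1$. On the other hand, $B_{12}=0$ forces $zz'<0$, so
\[
1-v_2^2=B_{11}B_{22}=(\alpha+\alpha')^2zz'<0 .
\]
This contradiction proves the claim.

\smallskip
By \eqref{eq:pair}, any two indices with nonzero $\mu$ are adjacent in $\Gamma$. So (i) holds if $\Gamma$ has no edges. Suppose that $bc$ is an edge and $a\notin\{b,c\}$. Then $N_{ab}=N_{ac}=0$ and $\mu_a\mu_b=0$, so \eqref{eq:C3} reduces to $\kappa\mu_aN_{bc}^2=0$. Thus $\mu_a=0$. If $\Gamma$ has one edge, this gives (i). If it has more, all $\mu_a$ vanish, and \eqref{eq:pair} gives (ii).

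Finally, in case (ii) let $S$ be the union of two edges. Then $N_S$ is block diagonal with two invertible blocks. The off-diagonal blocks of $U_S$ do not contribute to $\partial D_S$, so \eqref{eq:eigen} for the two edges gives $\partial D_S=2\kappa D_S\neq\kappa D_S$. Hence \eqref{eq:system} cannot hold for all $R$ of size $4$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $X$ be a real symmetric $3\times3$ matrix and let $p\in\RR^3$. Suppose that $X_{aa}=1+2p_a^2$ for all $a$, that the $2\times2$ principal minors of $X-pp^T$ equal $1$, and that $\det X=1$. Then $p_1p_2p_3=0$.
\end{lemma}
\begin{proof}
Suppose not. Put $\omega_a=p_a^{-2}>0$, and write $X_{bc}=p_bp_c(2-y_a)$ for $\{a,b,c\}=\{1,2,3\}$. The $2\times2$ conditions become
\begin{equation}\label{eq:omega}
\omega_b+\omega_c=y_a^2-2y_a .
\end{equation}
Expanding the determinant and using \eqref{eq:omega}, we find
\begin{align*}
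\omega_1\omega_2\omega_3(\det X-1)
&=2\sum_a\omega_ay_a+4\sum_{a<b}y_ay_b-2\sum_ay_a^2-2y_1y_2y_3\\
&=(y_1+y_2-y_3)(y_1-y_2+y_3)(-y_1+y_2+y_3).
\end{align*}
So we may assume $y_3=y_1+y_2$. Then \eqref{eq:omega} gives $\omega_1=y_2(y_3-2)$, $\omega_2=y_1(y_3-2)$ and $\omega_3=-y_1y_2$. Hence $\omega_1\omega_2\omega_3\leq0$, a contradiction.
\end{proof}

\subsection{Uniform matrices with a core}

\begin{prop}\label{prop:core}
Let $3\leq k\leq n-3$, and let $A$ be an admissible $k$-uniform $n\times n$ matrix that has a core of size $k+1$. Then, after switching, $A$ satisfies (1) or (2) of Theorem~\ref{thm:matrices}.
\end{prop}
\begin{proof}
Extend the given core to a maximal core $K$. After switching and positive scaling, $A_K=I+\beta J$. The common value of the $k\times k$ principal minors is then $1+k\beta>0$. For $a\notin K$ and any $(k-1)$-subset $T\subset K$, the Schur complement of $A_T$ in $A_{T\cup\{a\}}$ is
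\begin{equation}\label{eq:schur}
A_{aa}-\sum_{i\in T}A_{ai}^2+\frac{\beta}{1+(k-1)\beta}\Big(\sum_{i\in T}A_{ai}\Big)^2=\frac{1+k\beta}{1+(k-1)\beta}.
\end{equation}
We apply Lemma~\ref{lem:slice} to this equation.

\smallskip
\emph{Case $\beta\neq0$.} For each $a\notin K$ there is a number $v_a$ such that $A_{ai}=\beta v_a$ for all but at most one $i\in K$. Put $v_i=1$ for $i\in K$, and define $M=A-\beta vv^T$ and $N=I-M$. Then $N_K=0$, and every other row of $N$ has at most one nonzero entry in the columns of $K$.

Let $R\subset[n]$ with $1\leq |R|\leq k$. We can choose $T\subset K\setminus R$ of size $k-|R|$ such that $N_{ai}=0$ for all $a\in R$ and $i\in T$, because each element of $R$ rules out at most one element of $K$. Then $M_{R\cup T}=M_R\oplus I$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:pad}
1+k\beta=\det M_R+\beta\big(v_R^T\adj(M_R)v_R+(k-|R|)\det M_R\big).
\end{equation}
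This is \eqref{eq:system} with $\kappa=k+1/\beta$. If $\beta>0$, then $\kappa>3$. If $\beta<0$, then $\kappa=(1+k\beta)/\beta<0$. So Lemma~\ref{lem:nonzero} applies.

Switch so that $v_a=1$ whenever $N_{aa}=0$. In case (i) of the lemma, $A=I+\beta vv^T-N$ is invariant under all permutations of the $n-2$ indices outside the block. In case (ii) we must have $k=3$. The diagonal entries of $A$ are then $1+\beta$. The other entries are $\beta-2\beta/(1+\beta)$ on the matching and $\beta$ off it. This is (2) with $\rho=\beta/(1+\beta)$.

\smallskip
\emph{Case $\beta=0$.} For $a\notin K$, the number $p_a=|A_{ai}|$ is independent of $i\in K$, and $A_{aa}=1+(k-1)p_a^2$. Since $K$ is maximal, $p_a>0$. For distinct $a,b\notin K$ and any $(k-2)$-subset $T\subset K$, we have
\[
1=D_{T\cup\{a,b\}}(A)=(1+p_a^2)(1+p_b^2)-\Big(A_{ab}-\sum_{i\in T}A_{ai}A_{bi}\Big)^2 .
\]
Suppose that $A_{ai}A_{bi}$ takes both signs as $i$ runs over $K$. Exchanging one element of $T$ then changes the last bracket by $2p_ap_b$ without changing its square. That square must be $p_a^2p_b^2$, which gives $p_a^2+p_b^2=0$, a contradiction. So the vectors $(A_{ai})_{i\in K}$, $a\notin K$, are proportional. After switching, $A_{ai}=p_a$ for all $a\notin K$ and $i\in K$.

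If $R$ were a set of three indices outside $K$, then $X=A_R-(k-3)p_Rp_R^T$ would contradict Lemma~\ref{lem:zero}. Indeed, the minors in that lemma are the minors of $A$ on subsets of $R$ completed to size $k$ by elements of $K$. Hence $|K|\geq n-2$, and (1) holds.
\end{proof}

The same two lemmas also produce cores.

\begin{lemma}\label{lem:triple}
Let $A$ be a positive definite $3$-uniform matrix indexed by $K\sqcup R$, where $|K|=|R|=3$. If $A$ is invariant under the permutations of $K$, then $K\cup\{a\}$ is a core for some $a\in R$.
\end{lemma}
\begin{proof}
Scale so that $A_K=I+\beta J$, and write $A_{ai}=p_a$ for $a\in R$ and $i\in K$. Suppose that $\beta\neq0$, and put $v=p/\beta$ and $N=I+\beta vv^T-A_R$. The computation \eqref{eq:pad}, for the nonempty subsets of $R$, shows that Lemma~\ref{lem:nonzero} applies with $m=3$. Its case (ii) needs four indices, so (i) holds. Some $a\in R$ therefore has $N_{aa}=0$ and $v_a=\pm1$. This means that $A_{aa}=1+\beta$ and $p_a=\pm\beta$. If $\beta=0$, then Lemma~\ref{lem:zero} with $X=A_R$ gives an index $a$ with $p_a=0$ and $A_{aa}=1$.
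\end{proof}

\subsection{Existence of a core}
Let $A$ be a $3$-uniform matrix whose $3\times3$ principal submatrices are positive definite, with common determinant $\gamma$. Put $q_a=A_{aa}$ and $\rho_{ab}=A_{ab}/\sqrt{q_aq_b}$, and let
\[
F(x,y,z)=1-x^2-y^2-z^2+2xyz .
\]
Uniformity says that $F(\rho_{ab},\rho_{ac},\rho_{bc})=\gamma/(q_aq_bq_c)$. We will use the identity
\begin{equation}\label{eq:trig}
F(x,\cos\varphi,\cos\psi)=-\big(x-\cos(\varphi+\psi)\big)\big(x-\cos(\varphi-\psi)\big).
\end{equation}

For a set $W$ of at least three indices, let $Y_W$ be the set of $(t,\varepsilon)\in\CC^W\times\CC$ such that
\begin{equation}\label{eq:Y}
F(\rho_{ab},t_a,t_b)=\frac{\varepsilon}{q_aq_b}\qquad\text{for all distinct }a,b\in W .
\end{equation}
Every index $u\notin W$ gives a point of $Y_W$, namely $t_a=\rho_{au}$ and $\varepsilon=\gamma/q_u$. The set $Y_W$ is invariant under $t\mapsto-t$.

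Write $F(\rho_{ab},t_a,t_b)=1-\rho_{ab}^2-\Phi_{ab}(t)$, where $\Phi_{ab}(t)=t_a^2+t_b^2-2\rho_{ab}t_at_b$. The forms $\Phi_{ab}$ have no common zero $t\neq0$. To see this, write $\rho_{ab}=\cos\theta_{ab}$. Then $\Phi_{ab}(t)=0$ means that $t_b=e^{\pm i\theta_{ab}}t_a$. A common zero $t\ne0$ would therefore give $\theta_{bc}\equiv\pm\theta_{ab}\pm\theta_{ac}\pmod{2\pi}$, and then $\gamma=0$ by \eqref{eq:trig}. By homogeneity, there is a constant $L$ such that
\begin{equation}\label{eq:growth}
\|t\|^2\leq L(1+|\varepsilon|)\quad\text{on }Y_W .
\end{equation}
So the map $\varepsilon\colon Y_W\to\CC$ is proper. Its fibers are compact affine algebraic sets, and hence finite.

\begin{lemma}\label{lem:finite}
Let $W=\{1,2,3,4\}$. If $A_W$ is positive definite and $q_1,\dots,q_4$ take at least three different values, then $Y_W$ is finite.
\end{lemma}
\begin{proof}
The matrix $\rho=(\rho_{ab})_{a,b\in W}$ satisfies
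\begin{equation}\label{eq:qa}
D_{W\setminus\{a\}}(\rho)=\frac{\gamma\, q_a}{q_1q_2q_3q_4},
\end{equation}
so its $3\times3$ principal minors take at least three different values. We begin with the fiber of $Y_W$ over $\varepsilon=0$.

\smallskip
\emph{Step 1: the form of a point over $0$.} Let $(t,0)\in Y_W$, and write $t_a=\cos\varphi_a$ with $\varphi_a\in\CC$. By \eqref{eq:trig} there are signs $s_{ab}$ with
\[
\rho_{ab}=\cos\varphi_a\cos\varphi_b-s_{ab}\sin\varphi_a\sin\varphi_b .
\]
Suppose that $s_{ab}s_{bc}s_{ac}=-1$ for some triple. After changing the signs of some of the angles, the submatrix of $\rho$ on that triple would be $(\cos(\varphi_a-\varphi_b))$. This has rank at most two, which is impossible. So every triple has product $+1$. Also no $\sin\varphi_a$ vanishes, since otherwise the signs $s_{ab}$ could be chosen freely. After changing the signs of some angles we therefore have
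\begin{equation}\label{eq:conformal}
\rho_{ab}=\cos(\varphi_a+\varphi_b)\qquad\text{for all }a\neq b .
\end{equation}
The angles are local coordinates near $t$. By \eqref{eq:trig}, the differential of $F(\rho_{ab},t_a,t_b)$ at $t$ is
\[
2\sin\varphi_a\sin\varphi_b\sin(\varphi_a+\varphi_b)\,(d\varphi_a+d\varphi_b).
\]
The coefficient is nonzero because $\rho_{ab}^2\neq1$. These six differentials span the cotangent space. Hence some neighborhood of $t$ contains at most one solution of \eqref{eq:Y} for each $\varepsilon$.

\smallskip
\emph{Step 2: up to sign there is at most one point over $0$.} Let $t=(\cos\varphi_a)$ and $t'=(\cos\psi_a)$ be two such points, with both sets of angles satisfying \eqref{eq:conformal}. Color each pair $ab$ with a sign for which
\[
\varphi_a+\varphi_b\equiv\pm(\psi_a+\psi_b)\pmod{2\pi}.
\]
Replacing $\psi$ by $-\psi$ exchanges the colors and does not change $t'$.

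Suppose that no triangle is monochromatic. Then one color contains a path with three edges. So we may assume that $12$, $23$, $34$ have color $+$, and hence that $13$ and $24$ have color $-$. It follows that $\sum\varphi_a\equiv\sum\psi_a$ and $\sum\varphi_a\equiv-\sum\psi_a$, so $\sum\varphi_a$ is a multiple of $\pi$. By \eqref{eq:conformal},
\[
(\rho_{34},\rho_{24},\rho_{23})=\pm(\rho_{12},\rho_{13},\rho_{14}).
\]
The four minors \eqref{eq:qa} are then equal, a contradiction.

So we may assume that the triangle $123$ has color $+$. The differences $\varphi_a-\psi_a$ for $a\leq3$ are then all $0$ or all $\pi$ modulo $2\pi$. Adding $\pi$ to every $\psi_a$ replaces $t'$ by $-t'$ and keeps the coloring, so we may assume they are all $0$. If some pair $a4$ has color $+$, then $t'=t$. Otherwise $2\varphi_a\equiv-\varphi_4-\psi_4$ for $a\leq3$, so $\varphi_1,\varphi_2,\varphi_3$ agree modulo $\pi$. After switching, $\rho$ is then invariant under the permutations of $\{1,2,3\}$. Three of the minors \eqref{eq:qa} are equal, which is again a contradiction.

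\smallskip
\emph{Step 3: there is no curve.} Suppose that $Y_W$ is infinite. Then it contains an irreducible curve $Y'$, and $\varepsilon\colon Y'\to\CC$ is a finite branched covering. By Step 2, the fiber of $Y_W$ over $0$ is $\{\pm t^0\}$. Here $t^0\neq0$, since $\Phi_{ab}(t^0)=1-\rho_{ab}^2\neq0$. By properness and Step 1, the fiber over each small $\varepsilon$ is a single pair $\pm t(\varepsilon)$.

Let $Z(\varepsilon)$ be the average of $tt^T$ over the fiber of $Y'$, counted with multiplicity. This is an entire function of $\varepsilon$, and it is affine by \eqref{eq:growth}. For small $\varepsilon$ it equals $t(\varepsilon)t(\varepsilon)^T$. Since $Z(0)+Z(\varepsilon)=2Z(\varepsilon/2)$ has rank one, $t(\varepsilon)$ is proportional to $t^0$. Thus $Z(\varepsilon)=(1+\lambda\varepsilon)Z(0)$ for some constant $\lambda$, and \eqref{eq:Y} becomes
\[
-\lambda\varepsilon\,(1-\rho_{ab}^2)=\frac{\varepsilon}{q_aq_b}.
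\]
So $q_aq_b(1-\rho_{ab}^2)$ is the same for all pairs, and $A_W$ is $2$-uniform as well as $3$-uniform. Its inverse is then $2$-uniform and $1$-uniform, so it has constant diagonal $g$ and off-diagonal entries $\pm h$. The $3\times3$ principal minors of the inverse take at most the two values $g^3-3gh^2\pm2h^3$. By \eqref{eq:basic} these minors are $q_a/\det A_W$, which contradicts the hypothesis.
\end{proof}

We use B\'ezout's theorem in the following form: a finite subset of $\CC^m$ that is the common zero set of polynomials of degree at most two has at most $2^m$ points. (Apply \cite[\S12.3]{Fu} to $m$ general linear combinations of the polynomials.) If the set is invariant under $t\mapsto-t$, then it has at most $2^{m-1}$ orbits, because the only possible fixed point is $0$.

\begin{prop}\label{prop:exist}
An admissible $3$-uniform $n\times n$ matrix with $n\geq21$ has a core of size $4$. Consequently, after switching, it satisfies (1) or (2) of Theorem~\ref{thm:matrices}.
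\end{prop}
\begin{proof}
Number the indices so that $q_1,q_2,q_3$ take as many different values as possible. Call two indices $u,u'\geq5$ equivalent if
\[
q_u=q_{u'}\quad\text{and}\quad(\rho_{1u},\rho_{2u},\rho_{3u})=\pm(\rho_{1u'},\rho_{2u'},\rho_{3u'}).
\]
We claim that there are at most eight classes. If $q_1,q_2,q_3$ are distinct, then $Y_{\{1,2,3,4\}}$ is finite by Lemma~\ref{lem:finite}. After $\varepsilon$ is eliminated, it is defined by quadrics in $\CC^4$, so it has at most eight orbits. Otherwise the whole diagonal of $A$ takes at most two values. Then only two fibers of $Y_{\{1,2,3\}}$ can occur. Each is finite and defined by quadrics in $\CC^3$, so each has at most four orbits. This proves the claim.

Since $n-4\geq17$, there is a set $K$ of three equivalent indices. Switch and scale so that $q_u=1$ and $\rho_{au}=t_a$ for all $u\in K$ and $a\leq3$. If the three off-diagonal entries of $A_K$ are equal, then Lemma~\ref{lem:triple} with $R=\{1,2,3\}$ gives the core.

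Suppose they are not all equal. For each $a\leq3$, each of them is a root $z$ of the quadratic equation
\[
q_aF(z,t_a,t_a)=q_a(1-z)(1+z-2t_a^2)=\gamma .
\]
So they are $x,x,y$ with $x\neq y$, and
\[
x+y=2t_a^2,\qquad \gamma=q_a(1-x)(1-y).
\]
Hence $q_1=q_2=q_3$. By our numbering the whole diagonal of $A$ is constant, and so it equals $1$. Comparing with $\gamma=\det A_K=(1-y)(1+y-2x^2)$ gives $x+y=2x^2$. Thus $t_a=\pm x$, and we may switch so that $t_a=x$ for $a\leq3$.

Each of $\rho_{12},\rho_{13},\rho_{23}$ now solves $F(z,x,x)=\gamma$, so it is $x$ or $y$. If some $\rho_{ab}$ among them equals $x$, choose $u,u'\in K$ with $A_{uu'}=x$. Then $\{a,b,u,u'\}$ is a core. Otherwise $\gamma=F(y,y,y)=(1-y)^2(1+2y)$. Using $y=2x^2-x$, we get
\[
1-x=(1-y)(1+2y)=(1-x)(1+8x^3).
\]
Then $x=y=0$, a contradiction.

The last assertion follows from Proposition~\ref{prop:core}.
\end{proof}

\subsection{Minors of arbitrary size}
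We record one observation. If $n-k\geq18$, then a matrix as in (1) or (2) of Theorem~\ref{thm:matrices} has a core of size at least $k+3$. In case (1) it has a core of size $n-2$. In case (2) we have $k=3$, and omitting one end of each matching edge leaves a core of size at least $n/2>6$.

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Inversion commutes with switching and with permutations. So it suffices to show that (1) or (2) holds when $k\geq3$ and $n-k\geq18$. We use induction on $k$. The case $k=3$ is Proposition~\ref{prop:exist}.

Let $k\geq4$, and put $p_i=A_{in}/\sqrt{A_{nn}}$ for $i<n$. The Schur complement $A'=A_{[n-1]}-pp^T$ is positive definite and $(k-1)$-uniform. By induction and the observation above, it has a core $K$ with $|K|\geq k+2$. Switch and scale $A$ so that $A'_K=I+\beta J$. For every $k$-subset $T\subset K$,
\[
D_T(A)=(1+k\beta)\Big(1+\sum_{i\in T}p_i^2\Big)-\beta\Big(\sum_{i\in T}p_i\Big)^2 .
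\]
Apply Lemma~\ref{lem:slice}. If $\beta\neq0$, then all but at most one of the $p_i$, $i\in K$, are equal. If $\beta=0$, then all $|p_i|$, $i\in K$, are equal, and switching makes the $p_i$ equal without changing $A'_K=I$. In both cases $A$ has a core of size $k+1$, and Proposition~\ref{prop:core} finishes the proof.
\end{proof}

\section{Simplices with equiareal faces}\label{sec:simplices}
In this section $\Delta$ is an $r$-equiareal $d$-simplex with $3\leq r\leq d-3$. We put $n=d+1$ and $k=r+1$.

\subsection{Simplices with a large regular face}

\begin{prop}\label{prop:regular}
If $\Delta$ has a regular face with $k+1$ vertices, then $\Delta$ is regular or similar to $W_{d,r}$.
\end{prop}
\begin{proof}
Let $\Delta_K$ be the face. After scaling, identify its vertices with the standard basis vectors of $\RR^K$. Its edges then have length $\sqrt2$, and $V_S=k$ for every $k$-subset $S\subset[n]$.

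Let $a\notin K$. Let $y$ be the orthogonal projection of $P_a$ to the affine hull of $\Delta_K$, and let $h=|P_a-y|$. For a $(k-1)$-subset $T\subset K$, the squared distance from $P_a$ to the affine hull of $\Delta_T$ is
\[
h^2+|y|^2-\sum_{i\in T}y_i^2+\frac1{k-1}\Big(1-\sum_{i\in T}y_i\Big)^2 .
\]
This does not depend on $T$, because the faces $\Delta_T$ are congruent and the faces $\Delta_{T\cup\{a\}}$ have equal volumes. By Lemma~\ref{lem:slice}, at least $k$ of the $y_i$ are equal. So $P_a$ is equidistant from $k$ vertices of $\Delta_K$. A pyramid with a fixed regular base and equal lateral edges has volume strictly increasing in the lateral length. Taking $k-1$ of these vertices as the base, we see that the common distance is $\sqrt2$.

Thus every vertex of $\Delta$, in $\Delta_K$ or not, is at distance $\sqrt2$ from all but at most one vertex of $\Delta_K$. It follows that every set $R$ of at most $k$ vertices extends to a $k$-set $S$ in which all edges not contained in $R$ have length $\sqrt2$.

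Apply this first to an edge of squared length $2(1+\tau)$. By \eqref{eq:table} we get $k+2\tau-(k-2)\tau^2=k$, so $\tau=0$ or $\tau=2/(k-2)$. Let $H$ be the graph of the edges with $\tau=2/(k-2)$. Suppose that $H$ has more than one edge. Then some set $R$ of at most $4\leq k$ vertices induces a path with two edges, a triangle, or two disjoint edges. Substituting $(k-2)\tau=2$ in \eqref{eq:table}, we find that $V_S$ is, respectively,
\[
k+2\tau^2,\qquad k(1+\tau^3),\qquad k(1-\tau^4).
\]
None of these equals $k$. So $H$ has at most one edge.
\end{proof}

The next three cases prove the ``only if'' part of Theorem~\ref{thm:main}.

\subsection{The case $d-r\geq18$}
Let $A$ be the $d\times d$ Gram matrix of the vectors $P_a-P_n$, $a<n$. It is positive definite. It is also $r$-uniform, since its $r\times r$ principal minors are the numbers $V_S$ for the $r$-faces containing $P_n$. By Theorem~\ref{thm:matrices} and the observation before its proof, $A$ has a core $K$ with $|K|\geq r+3=k+2$. After scaling, $A_K=I+\beta\delta\delta^T$ with $\delta\in\{\pm1\}^K$.

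If $\beta=0$, then $\Delta_K$ is regular. Suppose that $\beta\neq0$. For every $k$-subset $T\subset K$, Lemma~\ref{lem:volumes}(1) gives
\[
V_T=\one^T\adj(A_T)\one=k(1+k\beta)-\beta\Big(\sum_{i\in T}\delta_i\Big)^2 .
\]
By Lemma~\ref{lem:slice}, at least $k+1$ of the $\delta_i$ are equal, and the corresponding vertices span a regular face. In both cases Proposition~\ref{prop:regular} applies.

\subsection{The case $r\geq17$ and $d-r=3$}\label{sec:codim3}
Now $n=r+4\geq21$, and $Q$ is admissible and $3$-uniform by Lemma~\ref{lem:volumes}(2). By Proposition~\ref{prop:exist} there is $\delta\in\{\pm1\}^n$ such that $Q'=(\delta_a\delta_bQ_{ab})$ satisfies (1) or (2) of Theorem~\ref{thm:matrices}. The kernel of $Q'$ is $\RR\delta$. A permutation that preserves $Q'$ therefore sends $\delta$ to $\pm\delta$. If the permutation also fixes an index, then it fixes $\delta$. In that case it preserves $Q$, and hence the edge lengths of $\Delta$.

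In case (1) this shows that $\Delta$ has a regular face with $n-2=k+1$ vertices, and Proposition~\ref{prop:regular} applies.

In case (2), let $H$ be the matching. Up to a positive factor,
\[
Q'=(1-\rho)(I-2\rho H)+\rho J,\qquad 0<|\rho|<1 .
\]
Transposing the ends of an edge of $H$, or exchanging two edges, preserves $Q'$ and fixes an index. So $\delta$ is constant on the matched indices, and we may take it to be $1$ there. Suppose that some index $l$ is unmatched. Comparing row $l$ of the equation $Q'\delta=0$ with a matched row gives $\delta_l=1-2\rho$. This is impossible, since $\rho\neq0,1$. Hence $H$ is a perfect matching, $d$ is odd, and $Q=Q'$.

The automorphism group of $H$ preserves $Q$, and it is transitive on the edges of $H$ and on the remaining pairs. So $\Delta$ is similar to the simplex given by $G=I-\tau H$ for some $\tau$. We have $\tau\neq0$, because the off-diagonal entries of $Q$ are not all equal. By Example~\ref{ex:M}, $\Delta$ is similar to $M_d$.

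\subsection{The case $r\geq17$ and $d-r\geq4$}
Section~\ref{sec:codim3} applies to every $(r+3)$-dimensional face of $\Delta$. If one of these faces is regular or similar to $W_{r+3,r}$, then it has a regular face with $k+1$ vertices, and Proposition~\ref{prop:regular} applies.

Otherwise all of these faces are similar to $M_{r+3}$. They are then congruent, since their $r$-faces have the same volume. The long edges among any $r+5$ vertices thus form a graph that becomes a perfect matching when any one vertex is deleted. Every deletion removes the same number of edges, so the graph is regular. A regular graph that remains regular after a vertex is deleted is empty or complete, and neither yields a perfect matching. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Equal volumes in two dimensions}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The case $s=1$ is clear, so let $s\geq2$ and put $\ell=s+1$. By Theorem~\ref{thm:main} we only have to exclude $W_{d,r}$ and $M_d$. The first has $s$-faces with and without the long edge. By \eqref{eq:table} their volumes agree only if $2/(r-1)=2/(s-1)$.

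For $M_d$ we have $0<\tau_d<1$ and $\ell\neq n-3$. If $4\leq\ell\leq n-4$, then the number $p$ of long edges in an $s$-face takes at least three consecutive values. The first entry of \eqref{eq:table} is strictly log-concave in $p$, so the volumes are not all equal. For $\ell=3$, equal volumes would require $\tau_d=2$. For $\ell=n-2$ they would require $(1-\tau_d^2)\ell=\ell-2\tau_d$, that is, $\tau_d=2/(d-1)$. But $\tau_d=2/(d-2-\tau_d)>2/(d-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EHM} A. L. Edmonds, M. Hajja, and H. Martini, \emph{Coincidences of simplex centers and related facial structures}, Beitr\"age Algebra Geom. \textbf{46} (2005), 491--512.

\bibitem{Fi} M. Fiedler, \emph{Matrices and Graphs in Geometry}, Cambridge University Press, 2011.

\bibitem{FM} P. Frankl and H. Maehara, \emph{Simplices with given 2-face areas}, European J. Combin. \textbf{11} (1990), 241--247.

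\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Ga} A. A. Gaifullin, \emph{Volume of a simplex as a multivalued algebraic function of the areas of its two-faces}, arXiv:1310.3417.

\bibitem{HS} O. Holtz and B. Sturmfels, \emph{Hyperdeterminantal relations among symmetric principal minors}, J. Algebra \textbf{316} (2007), 634--648.

\bibitem{HO} H. Huang and L. Oeding, \emph{Symmetrization of principal minors and cycle-sums}, Linear Multilinear Algebra \textbf{65} (2017), 1194--1219.

\bibitem{LS} S. Lin and B. Sturmfels, \emph{Polynomial relations among principal minors of a $4\times4$-matrix}, J. Algebra \textbf{322} (2009), 4121--4131.

\bibitem{MW} H. Martini and W. Wenzel, \emph{Simplices with congruent $k$-faces}, J. Geom. \textbf{77} (2003), 136--139.

\bibitem{McM} P. McMullen, \emph{Simplices with equiareal faces}, Discrete Comput. Geom. \textbf{24} (2000), 397--412.

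\bibitem{MR} B. Mohar and I. Rivin, \emph{Simplices and spectra of graphs}, Discrete Comput. Geom. \textbf{43} (2010), 516--521.

\bibitem{SZ} B. Sturmfels and P. Zwiernik, \emph{Binary cumulant varieties}, Ann. Comb. \textbf{17} (2013), 229--250.

\bibitem{We} B. Wei{\ss}bach, \emph{Euklidische $d$-Simplexe mit inhaltsgleichen $k$-Seiten}, J. Geom. \textbf{69} (2000), 227--233.

\end{thebibliography}

\end{document}
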